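\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\usepackage{fullpage}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\laxlim}{\operatorname*{laxlim}}
\newcommand{\laxlimdag}{\operatorname*{laxlim^\dagger}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spgl}{\Sp_{gl}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Finp}{\mathrm{Fin}_\ast}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\bFun}{\mathbf{Fun}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
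\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\upi}{\underline{\pi}_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{theorem}

\title{Global spectra as a partially lax limit via geometric fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linskens, Nardin and Pol identified the symmetric monoidal $\infty$-category of global spectra with a partially lax limit of the $\infty$-categories of $G$-spectra, indexed on all compact Lie groups. We give a short proof of this theorem, valid for every global family. The comparison functor comes from a coherent form of cofibrant replacement. We show that it is an equivalence by computing the geometric fixed points of a set of generators, and this reduces to the formula for the fixed points of the quotient of a manifold by a free action.
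\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Equivariant $K$-theory, bordism and stable cohomotopy are each defined for all compact Lie groups by a single recipe. Schwede's global spectra~\cite{Sch} capture this uniformity in a simple way. An orthogonal spectrum $X$, given the trivial action, is an orthogonal $G$-spectrum $X_G$ for every $G$, and the $\infty$-category $\Spgl$ is obtained by inverting the maps which become equivalences for all $G$. Linskens, Nardin and Pol~\cite{LNP} proved that a global spectrum is precisely the family of these $G$-spectra together with coherent comparison maps between them. The purpose of this paper is to give a direct proof of their theorem.

\subsection*{Global spectra and partially lax limits}
Let $\Glo$ be the global orbit $\infty$-category. Its objects are the compact Lie groups, and $\Glo(K,G)$ is the classifying space of the groupoid of continuous homomorphisms $K\to G$ and conjugations. We mark the injective homomorphisms. An object of the partially lax limit of $G\mapsto\Sp_G$ consists of $G$-spectra $Z_G$ and coherent maps $\alpha^*Z_G\to Z_K$ for all $\alpha\colon K\to G$, which are equivalences when $\alpha$ is injective. The following is the main result of~\cite{LNP}, where it is Theorem~11.10.

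\begin{thm*}[\ref{thm-main}]
There is a functor $\Sp_\bullet\colon\Glo^{\op}\to\Cat_\infty^\otimes$ whose value at $G$ is the symmetric monoidal $\infty$-category of $G$-spectra, and whose value at a homomorphism is the associated restriction-inflation functor. The functors $X\mapsto X_G$ assemble into a symmetric monoidal equivalence
\[
\res\colon\Spgl\xrightarrow{\ \simeq\ }\laxlimdag_{G\in\Glo^{\op}}\Sp_G .
\]
The same holds relative to any global family of compact Lie groups.
\end{thm*}

\subsection*{The proof strategy}
The proof in~\cite{LNP} presents both sides as localizations of module categories in Day convolution categories, and then compares the presentations. We use no presentation of either side. The argument has three steps.

\begin{Step}
The topological categories of \emph{all} orthogonal $G$-spectra form a strict diagram $\CM_\bullet$ over $\Glo^{\op}$, and $(X_G)_G$ is a strict section of it. The cofibrant objects form a subdiagram. Since we use the point-set mapping spaces, cofibrant replacement is \emph{right adjoint} to the inclusion of this subdiagram. A right adjoint is automatically lax natural and lax monoidal. This produces $\res$ with all of its coherences.
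\end{Step}

\begin{Step}
In the fully lax limit, the free object on a $G$-spectrum $A$ has $K$-component $\colim_{\alpha\in\Glo(K,G)}\alpha^*A$. Reflecting into the partially lax limit changes the components, but we show that it does not change the geometric fixed points $\Phi^K(Z_K)$. Hence free objects of the partially lax limit can be recognized on geometric fixed points.
\end{Step}

\begin{Step}
By this criterion, $\res$ sends Schwede's generator $\Sigma^\infty_+B_{gl}G$ to the free object on the $G$-sphere. Both objects then represent $\pi_0^G$, and it follows formally that $\res$ is an equivalence.
\end{Step}

Steps 2 and 3 rest on the same elementary fact, Lemma~\ref{lem-quotient}: if $E$ is a compact $(K\times G)$-manifold on which $G$ acts freely, then $(E/G)^K$ is the colimit over $\alpha\in\Glo(K,G)$ of the fixed points of the graph of $\alpha$. We apply it once to a group and once to a Stiefel manifold.

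Apart from general higher category theory, the inputs are the standard properties of orthogonal spectra listed in Section~\ref{sec-spectra}. In particular we do not need promonoidal $\infty$-categories, operadic norms, modules in lax limits, or the unstable version of the theorem.

\subsection*{Related work}
The theorem was conjectured by Schwede and proved in~\cite{LNP}. That paper also treats global spaces and proper equivariant spectra, which we do not revisit. For the family of finite groups, Linskens~\cite{Lin} gave a second proof, and a $G$-global generalization, by combining a theory of parametrized cocompletions with universal properties of equivariant and global spectra. Lenz, Linskens and P\"utzst\"uck~\cite{LLP} extended this to ultra-commutative ring spectra, again for finite groups. Brink and Lenz~\cite{BL} established parametrized universal properties of equivariant and global spectra for all compact Lie groups. Our diagram $\CM_\bullet$ is their continuous Borel construction applied to orthogonal spectra, and they too obtain $\Sp_\bullet$ from it by localization. We recall the construction in full and use none of their theorems.

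Several other ingredients have precedents. Adjunctions between partially lax limits are studied in~\cite[Section 3]{Lin}. Barrero, Barthel, Pol, Strickland and Williamson~\cite{BBPSW} take the partially lax limit as the definition of global spectra, and discuss its compact generation and its fixed point functors. Lemma~\ref{lem-quotient} is a form of~\cite[Proposition B.17]{Sch}. Corollary~\ref{cor-coset} is the calculation behind the identification of $\Orb_{/G}$ with the orbit category of $G$, see~\cite{GH,Rezk}. Comparing two models by means of generators and geometric fixed points is a familiar device, used for instance in~\cite[Appendix A]{CMNN}. What we contribute is the construction of the comparison functor in Step~1, the criterion in Step~2, and the resulting proof.

\subsection*{Organization of the paper}
The first part collects background on lax limits (Section~\ref{sec-lax}) and on orthogonal spectra (Section~\ref{sec-spectra}). The second part contains the proof. We define $\Sp_\bullet$ in Section~\ref{sec-diagram}, and carry out the three steps in Sections~\ref{sec-comparison}, \ref{sec-free} and~\ref{sec-equivalence}. The appendix, which the proof does not use, checks that our diagram $\Sp_\bullet$ is equivalent to the one in~\cite{LNP}.

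\subsection*{Conventions}
We fix a global family $\CF$, that is, a non-empty class of compact Lie groups closed under isomorphisms, closed subgroups and quotients. The main case is the class of all compact Lie groups. From now on ``group'' means a member of $\CF$, subgroups are closed, and homomorphisms are continuous. We write $N$ for the coherent nerve of a topological category; it preserves products. We write $\map$ for mapping spectra.

\part{Lax limits and orthogonal spectra}

\section{Adjoints and free objects in lax limits}\label{sec-lax}

In this section we fix notation for lax limits and record two formal properties. Let $\CI$ be a small $\infty$-category and $\CC_\bullet\colon\CI\to\Cat_\infty$ a functor. For $\alpha\colon i\to j$ we write $\alpha_*\colon\CC_i\to\CC_j$ for the induced functor.

\begin{definition}
The \emph{lax limit} $\laxlim\CC_\bullet$ is the $\infty$-category of sections of the cocartesian fibration classified by $\CC_\bullet$. A section $Y$ has components $Y_i\in\CC_i$ and \emph{structure maps} $\alpha_*Y_i\to Y_j$. Given a marking of $\CI$, the \emph{partially lax limit} $\laxlimdag\CC_\bullet$ is the full subcategory of sections whose structure maps along marked edges are equivalences.
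\end{definition}

This agrees with the definition by weighted limits~\cite[Theorem 4.4]{Ber}. If $\CC_\bullet$ takes values in $\Cat_\infty^\otimes\subseteq\Fun(\Finp,\Cat_\infty)$, we apply the definition objectwise in $\Finp$. Then $\laxlim\CC_\bullet$ is symmetric monoidal under the componentwise tensor product, and $\laxlimdag\CC_\bullet$ is a full symmetric monoidal subcategory.

\begin{lemma}\label{lem-adjoint}
Let $f\colon\CC_\bullet\to\CD_\bullet$ be a natural transformation such that each $f_i$ has a right adjoint $r_i$. Then $\laxlim f$ has a right adjoint $r$ with $(rY)_i\simeq r_iY_i$, and the counit is given componentwise by the counits of $f_i\dashv r_i$. If $f$ is a transformation of diagrams in $\Cat_\infty^\otimes$, then $r$ is lax symmetric monoidal, and $rY\otimes rY'\to r(Y\otimes Y')$ is adjoint to the tensor product of the counits.
\end{lemma}

\begin{proof}
The associated map of cocartesian fibrations has a right adjoint relative to $\CI$, by the dual of~\cite[Proposition 7.3.2.6]{HA}. A relative adjunction induces an adjunction on sections. The last sentence describes the lax monoidal structure on the right adjoint of any symmetric monoidal functor~\cite[Corollary 7.3.2.7]{HA}.
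\end{proof}

Let $Y\in\laxlim\CC_\bullet$ and let $f\colon A\to Y_i$ be a map in $\CC_i$. The composites
\[
\alpha_*A\xrightarrow{\alpha_*f}\alpha_*Y_i\longrightarrow Y_j,\qquad\alpha\in\CI(i,j),
\]
form a cocone on the functor $\CI(i,j)\to\CC_j$, $\alpha\mapsto\alpha_*A$. We call it the \emph{cocone of $f$ at $j$}. It is natural in $Y$, and it is preserved by natural transformations of diagrams.

\begin{lemma}\label{lem-free}
Suppose that every $\CC_i$ is presentable and every $\alpha_*$ preserves colimits. Then $\laxlim\CC_\bullet$ is presentable, with limits and colimits formed componentwise. Evaluation at $i$ has a left adjoint $F_i$, and the cocone of the unit $A\to(F_iA)_i$ at $j$ gives an equivalence
\[
\colim_{\alpha\in\CI(i,j)}\alpha_*A\xrightarrow{\ \simeq\ }(F_iA)_j .
\]
\end{lemma}

\begin{proof}
The fibration $p$ classified by $\CC_\bullet$ is a presentable fibration, so the first claim is~\cite[Propositions 5.5.3.17 and 5.1.2.2]{HTT} and the dual of the latter. The rest is the formula for relative left Kan extensions, as follows. Let $\CJ$ be the mapping cylinder of $\{i\}\to\CI$, obtained by freely attaching to $\CI$ a new object $0$ and an arrow $0\to i$. A lift of $\CJ\to\CI$ through $p$ is a triple $(A,Y,A\to Y_i)$. The subcategory $\{0\}$ is full, and $\CJ(0,j)\simeq\CI(i,j)$. Our assumptions ensure that $p$-colimits exist, and that they are computed by transporting to the fibre over the cone point and taking the colimit there~\cite[4.3.1.9--4.3.1.11]{HTT}. So $(A,Y,A\to Y_i)\mapsto A$ has a left adjoint $A\mapsto(A,F_iA,A\to(F_iA)_i)$, given by the displayed formula~\cite[Proposition 4.3.2.17]{HTT}. Mapping into triples of the form $(Y_i,Y,\mathrm{id})$ shows that $\Map(F_iA,Y)\simeq\Map(A,Y_i)$.
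\end{proof}

\section{Equivariant and global orthogonal spectra}\label{sec-spectra}

In this section we list the facts about orthogonal spectra on which the proof depends.

\subsection{Equivariant spectra}
Let $\bSp_G$ be the topological category of orthogonal spectra with a continuous $G$-action. It is symmetric monoidal under the smash product of underlying orthogonal spectra with the diagonal action. Let $\bL$ be the topological category of finite-dimensional inner product spaces and linear isometric embeddings. An \emph{orthogonal $G$-space} is a continuous functor $Y$ from $\bL$ to $G$-spaces, and its suspension spectrum is $(\Sigma^\infty_+Y)(W)=S^W\wedge Y(W)_+$. We regard $G$-spaces as constant orthogonal $G$-spaces. When we evaluate an orthogonal $G$-space or $G$-spectrum on a $G$-representation, we use the diagonal action.

\begin{itemize}
\item[(E1)] The category $\bSp_G$ has a topological, symmetric monoidal model structure with cofibrant unit $\Sph$, whose weak equivalences are the $\upi$-isomorphisms. Its underlying $\infty$-category $\Sp_G$ is stable. It is compactly generated by the cofibrant spectra $\Sigma^\infty_+G/H$, and $\Sigma^\infty_+G/H$ represents $\pi_0^H$ by means of the class of $eH$. Restriction along any homomorphism is left Quillen. Restriction along an injective homomorphism preserves all $\upi$-isomorphisms. See~\cite[Chapters III and V]{MM} and~\cite[Sections 1.2 and 1.3]{DHLPS}.
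\item[(E2)] Smashing with a cofibrant object of $\bSp_G$ preserves $\upi$-isomorphisms, and so does smashing with $X_G$ for a flat orthogonal spectrum $X$. Indeed both are $G$-flat, so~\cite[Theorem 3.5.10]{Sch} applies.
\item[(E3)] For a $G$-representation $V$, the orthogonal $G$-spectrum $\Sigma^\infty_+\bL(V,-)\cong F_VS^V$ is cofibrant, and the projection $\Sigma^\infty_+\bL(V,-)\to\Sph$ is a $\upi$-isomorphism~\cite[Lemma III.4.5]{MM}.
\end{itemize}

We also use that wedges and mapping cones of arbitrary orthogonal $G$-spectra compute sums and cofibres in $\Sp_G$, see~\cite[Section 3.1]{Sch}.

\begin{construction}[Geometric fixed points]\label{con-phi}
Let $K$ be a group, and choose an exhausting sequence $W_0\subseteq W_1\subseteq\cdots$ of finite-dimensional subrepresentations of a complete $K$-universe. For $X\in\bSp_K$, the spaces $X(W_n)^K$ and the maps
\[
S^{(W_{n+1}-W_n)^K}\wedge X(W_n)^K\longrightarrow X(W_{n+1})^K
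\]
form a prespectrum, which depends continuously on $X$. Passing to its stable homotopy type defines $\Phi^K\colon N\bSp_K\to\Sp$. For an orthogonal $K$-space $Y$, the $n$-th space of the prespectrum of $\Sigma^\infty_+Y$ is $S^{W_n^K}\wedge Y(W_n)^K_+$. Hence
\begin{equation}\label{eq-phi}
\Phi^K\Sigma^\infty_+Y\simeq\colim_n\Sigma^\infty_+Y(W_n)^K
\end{equation}
as functors on the coherent nerve of the topological category of orthogonal $K$-spaces.
\end{construction}

The homotopy groups of $\Phi^KX$ are the geometric fixed point groups of~\cite[Section 3.3]{Sch}. These detect equivalences:
\begin{itemize}
\item[(E4)] A map of orthogonal $G$-spectra is a $\upi$-isomorphism if and only if its restriction to each subgroup $K\leq G$ is inverted by $\Phi^K$~\cite[Proposition 3.3.10]{Sch}.
\end{itemize}
In particular $\Phi^K$ descends to a functor $\Sp_K\to\Sp$. This functor preserves colimits, since the prespectrum construction commutes with wedges and mapping cones.

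\subsection{Global spectra}
A map $f$ of orthogonal spectra is a \emph{global equivalence} if $f_G$ is a $\upi$-isomorphism for every group $G$ in $\CF$. By (E2), the smash product of flat orthogonal spectra preserves global equivalences. We let $\Spgl$ be the symmetric monoidal localization~\cite[Proposition 4.1.7.4]{HA} of the ordinary category of flat orthogonal spectra at the global equivalences.

Cofibrant objects of the $\CF$-global model structure~\cite[Theorem 4.3.17]{Sch} are flat, so $\Spgl$ is the underlying $\infty$-category of that model structure. When $\CF$ is closed under products the model structure is monoidal, and it induces the same symmetric monoidal structure on $\Spgl$. The $\infty$-category $\Spgl$ is stable and cocomplete, with sums and cofibres given by wedges and mapping cones.

For each group $G$ choose a faithful representation $V$, and put
\[
A^G=\Sigma^\infty_+\bL(V,-)\in\bSp_G,\qquad B^G=\Sigma^\infty_+\bL(V,-)/G .
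\]
Thus $B^G$ is the flat orthogonal spectrum usually written $\Sigma^\infty_+B_{gl}G$. The quotient map is an equivariant map $q\colon A^G\to(B^G)_G$. By (E3) it defines a class $e_G\in\pi_0^G(B^G)$. This is the stable tautological class, represented by $v\mapsto v\wedge[\mathrm{id}_V]$.
\begin{itemize}
\item[(G)] Evaluation at $e_G$ is a bijection $\pi_0\Map_{\Spgl}(B^G,Y)\to\pi_0^G(Y)$ for every $Y\in\Spgl$, and the objects $B^G$ are compact generators of $\Spgl$~\cite[Theorem 4.4.3]{Sch}.
\end{itemize}

\part{The \texorpdfstring{$\infty$}{infty}-category of global spectra as a partially lax limit}

\section{The diagram of equivariant spectra}\label{sec-diagram}

In this section we construct $\Sp_\bullet$. We first choose a model of $\Glo$ which acts strictly on categories of equivariant objects.

Write $\bB G$ for the topological category with one object and endomorphism group $G$, and $\bFun(\bB K,\bB G)$ for the topologically enriched functor category. Its objects form the \emph{set} of homomorphisms $K\to G$. The space of morphisms $\alpha\to\beta$ is $\{g\in G\mid g\alpha g^{-1}=\beta\}$. It is thus a groupoid, and the automorphism group of $\alpha$ is the centralizer $C(\alpha)$ of the image of $\alpha$.

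\begin{definition}\label{def-glo}
The $\infty$-category $\Glo$ is the coherent nerve of the simplicial category whose objects are the groups, whose mapping complexes are the Kan complexes
\[
\Glo(K,G)=N\bFun(\bB K,\bB G)\simeq\coprod_{[\alpha]}BC(\alpha),
\]
and whose composition is induced by composition of functors. The coproduct runs over conjugacy classes. We mark the injective homomorphisms; they span the wide subcategory $\Orb$.
\end{definition}

\begin{remark}
In~\cite{GH,LNP} the mapping space is instead the realization of the action groupoid $\Hom(K,G)/\!\!/G$. This has the same objects and morphisms as $\bFun(\bB K,\bB G)$, but its object set carries a topology. The space $\Hom(K,G)$ is the topological disjoint union of the orbits $G/C(\alpha)$, see~\cite[Propositions 2.4 and 2.5]{Kor}. So the identity $\bFun(\bB K,\bB G)\to\Hom(K,G)/\!\!/G$ induces a weak equivalence of classifying spaces, both being $\coprod BC(\alpha)$. Moreover the classifying space of a simplicial groupoid maps to its coherent nerve by a natural weak equivalence, see~\cite[Corollary 2.6.3]{Hin} and~\cite{Ara}. These constructions preserve finite products, so the comparison maps respect composition. Hence the two definitions give equivalent marked $\infty$-categories.
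\end{remark}

\begin{construction}[Compare \cite{BL}]\label{con-borel}
Let $\bSp_G^\otimes\to\Finp$ be the category of operators of the symmetric monoidal topological category $\bSp_G$. Its objects are finite lists of orthogonal $G$-spectra, and the space of maps $(X_i)\to(Y_j)$ over $\varphi$ is $\prod_j\bSp_G(\bigwedge_{\varphi(i)=j}X_i,Y_j)$. Its coherent nerve is a symmetric monoidal $\infty$-category, which we denote by $\CM_G$. The underlying $\infty$-category is $N\bSp_G$. We stress that no $\upi$-isomorphisms have been inverted, other than the homotopy equivalences.

Restriction of actions defines continuous functors over $\Finp$
\[
\bFun(\bB K,\bB G)\times\bSp_G^\otimes\longrightarrow\bSp_K^\otimes,\qquad(\alpha,(X_i))\longmapsto(\alpha^*X_i),
\]
where a morphism $g\colon\alpha\to\beta$ acts by left multiplication $\alpha^*X_i\to\beta^*X_i$. These functors are strictly associative and unital, and each $\alpha^*$ commutes with smash products. Applying $N$ gives a simplicial functor, and hence a functor
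\[
\CM_\bullet\colon\Glo^{\op}\to\Cat_\infty^\otimes .
\]
By construction, for $X\in\bSp_G$ the diagram $\Glo(K,G)\to\CM_K$, $\alpha\mapsto\alpha^*X$, is the nerve of the evident topological functor. The same holds for maps of orthogonal $G$-spectra.
\end{construction}

\begin{construction}\label{con-sp}
By (E1) the cofibrant objects span a subdiagram $\CM^c_\bullet\subseteq\CM_\bullet$ of full symmetric monoidal subcategories. Within this subdiagram, smash products and restrictions preserve $\upi$-isomorphisms. Localization of marked $\infty$-categories is a functor which preserves finite products~\cite[Proposition 4.1.7.2]{HA}. Inverting the $\upi$-isomorphisms therefore gives a natural transformation
\[
\gamma\colon\CM^c_\bullet\longrightarrow\Sp_\bullet
\]
of functors $\Glo^{\op}\to\Cat_\infty^\otimes$.
\end{construction}

We need to justify the name $\Sp_\bullet$. The categories $\bSp_G$ and $\bSp_G^c$ have cylinders $X\wedge[0,1]_+$, whose projections are $\upi$-isomorphisms. For such categories, localizing the coherent nerve gives the same result as localizing the underlying ordinary category~\cite[Proposition 1.3.4.7]{HA}. So the value of $\Sp_\bullet$ at $G$ is the symmetric monoidal $\infty$-category $\Sp_G$ of (E1). Its value at $\alpha$ is the left derived functor of $\alpha^*$, which is the restriction-inflation functor. For each fixed $G$, the functor $\gamma_G$ extends to the localization $\CM_G\to\Sp_G$, although these extensions are not natural in $G$.

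From now on we write
\[
\widehat{\CL}=\laxlim_{\Glo^{\op}}\Sp_\bullet,\qquad\CL=\laxlimdag_{\Glo^{\op}}\Sp_\bullet .
\]
By Lemma~\ref{lem-free}, $\widehat\CL$ is presentable and stable. The full subcategory $\CL$ is closed under colimits and shifts, since restriction functors preserve them.

\section{The comparison functor}\label{sec-comparison}

In this section we construct the functor from global spectra to the partially lax limit.

\begin{proposition}\label{prop-res}
There is a colimit preserving symmetric monoidal functor $\res\colon\Spgl\to\CL$ whose component at $G$ is induced by $X\mapsto X_G$.
\end{proposition}

\begin{proof}
Let $X'\to X$ be an acyclic fibration in $\bSp_G$ with $X'$ cofibrant. Since the model structure is topological, $\bSp_G(A,X')\to\bSp_G(A,X)$ is a weak equivalence for every cofibrant $A$. Thus the inclusion $\CM_G^c\subseteq\CM_G$ has a right adjoint, and the counit is a $\upi$-isomorphism. By Lemma~\ref{lem-adjoint}, the inclusion $\laxlim\CM^c_\bullet\subseteq\laxlim\CM_\bullet$ has a lax symmetric monoidal right adjoint $Q$, whose counit $\epsilon$ is componentwise a $\upi$-isomorphism.

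The trivial group is strictly terminal in the simplicial category defining $\Glo$. So there is a symmetric monoidal functor $\CM_1\to\laxlim\CM_\bullet$, which sends $X$ to the section $\underline X$ with components $X_G$ and structure maps the identities $\alpha^*X_G=X_K$. Consider the lax symmetric monoidal composite
\[
R\colon\CM_1\xrightarrow{\ X\mapsto\underline X\ }\laxlim\CM_\bullet\xrightarrow{\ Q\ }\laxlim\CM_\bullet^c\xrightarrow{\ \gamma\ }\widehat\CL .
\]
The counit identifies $(RX)_G$ with the image of $X_G$ in $\Sp_G$, naturally in $X$. In particular $R$ inverts global equivalences.

Next we show that $RX$ lies in $\CL$. For $\alpha\colon K\to G$, the composite
\[
\alpha^*(Q\underline X)_G\longrightarrow(Q\underline X)_K\xrightarrow{\ \epsilon_K\ }X_K
\]
is $\alpha^*\epsilon_G$, because $\epsilon$ is a map of sections. If $\alpha$ is injective, then $\alpha^*\epsilon_G$ is a $\upi$-isomorphism by (E1). Hence so is the first map.

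Now let $X$ and $Y$ be flat. The composite
\[
(Q\underline X)_G\wedge(Q\underline Y)_G\longrightarrow(Q(\underline{X\wedge Y}))_G\xrightarrow{\ \epsilon_G\ }X_G\wedge Y_G
\]
is $\epsilon_G\wedge\epsilon_G$. It factors through $(Q\underline X)_G\wedge Y_G$ as a composite of two maps, which are $\upi$-isomorphisms by (E2). So $RX\otimes RY\to R(X\wedge Y)$ is an equivalence. The unit map is an equivalence because $\Sph$ is cofibrant.

Thus $R$ restricts to a symmetric monoidal functor from flat orthogonal spectra to $\CL$ which inverts global equivalences. It induces the desired functor $\res$. Colimits in $\CL$ are formed componentwise, and $X\mapsto X_G$ preserves wedges and mapping cones, so $\res$ preserves colimits.
\end{proof}

\section{Free objects and geometric fixed points}\label{sec-free}

In this section we prove a criterion for an object of $\CL$ to be free. We begin with the geometric input.

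Let $E$ be a $(K\times G)$-space. For $\alpha\colon K\to G$, let $E^\alpha$ be the fixed points of the graph $\{(k,\alpha(k))\mid k\in K\}$. A morphism $g\colon\alpha\to\beta$ gives a map $g\colon E^\alpha\to E^\beta$, so $\alpha\mapsto E^\alpha$ is a topological functor on $\bFun(\bB K,\bB G)$. The projections $E^\alpha\to(E/G)^K$ form a cocone on it. For a $G$-space $E$ we use the trivial $K$-action, so that $E^\alpha=(\alpha^*E)^K$.

\begin{lemma}\label{lem-quotient}
Let $E$ be a closed smooth $(K\times G)$-manifold on which $G$ acts freely. Then the map
\[
\colim_{\alpha\in\Glo(K,G)}E^\alpha\longrightarrow(E/G)^K
\]
is an equivalence in the $\infty$-category $\Spc$ of spaces.
\end{lemma}

\begin{proof}
The colimit is $\coprod_{[\alpha]}(E^\alpha)_{hC(\alpha)}$. Each $E^\alpha$ is a closed manifold with a free smooth $C(\alpha)$-action, so its homotopy orbits agree with its orbits. It therefore suffices to show that
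\[
\coprod_{[\alpha]}E^\alpha/C(\alpha)\longrightarrow(E/G)^K
\]
is a homeomorphism. Suppose the orbit of $x\in E$ is $K$-fixed. Since $G$ acts freely, the stabilizer of $x$ in $K\times G$ projects bijectively onto $K$. It is compact, so it is the graph of a unique continuous homomorphism $\alpha_x$. Thus $x\in E^\alpha$ if and only if $\alpha=\alpha_x$, and we have $\alpha_{gx}=g\alpha_xg^{-1}$. This shows that the map is bijective.

Two graphs are conjugate in $K\times G$ if and only if the homomorphisms are conjugate. As $E$ has finitely many orbit types, only finitely many summands are non-empty. So the source is compact. The target is Hausdorff, and the claim follows.
\end{proof}

\begin{corollary}\label{cor-coset}
Let $i\colon H\to G$ be the inclusion of a subgroup. For every group $K$, the points $eH\in(G/H)^{i\beta}$ for $\beta\in\Glo(K,H)$ induce an equivalence
\[
\Glo(K,H)\xrightarrow{\ \simeq\ }\colim_{\alpha\in\Glo(K,G)}(G/H)^\alpha .
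\]
\end{corollary}

\begin{proof}
It is enough to show that these points exhibit $\alpha\mapsto(G/H)^\alpha$ as the left Kan extension of the constant functor $\ast$ along $i_*\colon\Glo(K,H)\to\Glo(K,G)$. This means that for each $\alpha$ the map
\[
\colim_{\beta\in\Glo(K,H)}\{g\in G\mid g\beta g^{-1}=\alpha\}\longrightarrow(G/H)^\alpha,\qquad g\longmapsto gH,
\]
is an equivalence. This is Lemma~\ref{lem-quotient} for the $(K\times H)$-manifold $E=G$ with action $(k,h)\cdot g=\alpha(k)gh^{-1}$.
\end{proof}

For each group $K$ we define a colimit preserving functor
\[
\phi^K\colon\widehat\CL\to\Sp,\qquad\phi^K(Z)=\Phi^K(Z_K).
\]
Let $F_G\colon\Sp_G\to\widehat\CL$ be the left adjoint to evaluation. By Lemma~\ref{lem-free} we have $\phi^KF_GA\simeq\colim_{\alpha\in\Glo(K,G)}\Phi^K\alpha^*A$.

\begin{proposition}\label{prop-reflection}
The inclusion $\CL\subseteq\widehat\CL$ has a left adjoint $\Lambda$, and every $\phi^K$ inverts the unit $Z\to\Lambda Z$. Moreover, the functors $\phi^K$ are jointly conservative on $\CL$.
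\end{proposition}

\begin{proof}
Let $i\colon H\to G$ be the inclusion of a subgroup, and put $T=\Sigma^\infty_+G/H$. Let $\theta_i\colon F_H\Sph\to F_GT$ be adjoint to the composite
\[
\Sph\xrightarrow{\ eH\ }i^*T\longrightarrow i^*(F_GT)_G\longrightarrow(F_GT)_H .
\]
For $Z\in\widehat\CL$, the map $\map(\theta_i,Z)$ is given on homotopy groups by the map $\pi_*^H(Z_G)\to\pi_*^H(Z_H)$ which the structure map induces.

We claim that $Z$ lies in $\CL$ if and only if all of these maps are isomorphisms. The condition is clearly necessary. Conversely, suppose it holds and let $J\leq H\leq G$. In the sequence
\[
\pi_*^J(Z_G)\longrightarrow\pi_*^J(Z_H)\longrightarrow\pi_*^J(Z_J)
\]
the second map and the composite are isomorphisms, and hence so is the first. Thus $i^*Z_G\to Z_H$ is an equivalence. Every injective homomorphism is an isomorphism followed by an inclusion, so the claim follows.

Therefore $\CL$ consists of the local objects for the set $S$ of all shifts of the maps $\theta_i$. By~\cite[Proposition 5.5.4.15]{HTT} the left adjoint $\Lambda$ exists, and its unit maps lie in the strongly saturated class generated by $S$. The maps inverted by the colimit preserving functor $\phi^K$ form a strongly saturated class. So we only need to show that $\phi^K$ inverts $\theta_i$.

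By Lemma~\ref{lem-free} and the definition of $\theta_i$, the $K$-component of $\theta_i$ is the map
\[
\colim_{\beta\in\Glo(K,H)}\beta^*\Sph\longrightarrow\colim_{\alpha\in\Glo(K,G)}\alpha^*T
\]
induced by $i_*$ and the transformation $\beta^*(eH)\colon\beta^*\Sph\to(i\beta)^*T$. Since $\Sph$ and $T$ are cofibrant, these diagrams are the point-set ones of Construction~\ref{con-borel}. By~\eqref{eq-phi}, applying $\Phi^K$ gives $\Sigma^\infty_+$ of the equivalence in Corollary~\ref{cor-coset}.

Finally, let $f$ be a map in $\CL$ which every $\phi^K$ inverts. For $K\leq G$ the restriction of $f_G$ to $K$ is equivalent to $f_K$, so it is inverted by $\Phi^K$. Hence $f_G$ is an equivalence by (E4).
\end{proof}

\begin{corollary}\label{cor-criterion}
Let $Z\in\CL$ and let $f\colon A\to Z_G$ be a map of $G$-spectra. Suppose that for every group $K$, the functor $\Phi^K$ sends the cocone of $f$ at $K$ to a colimit cocone. Then $f$ induces an equivalence
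\[
\map_{\CL}(Z,Z')\xrightarrow{\ \simeq\ }\map_{\Sp_G}(A,Z'_G)
\]
for every $Z'\in\CL$.
\end{corollary}

\begin{proof}
The adjoint of $f$ factors as $F_GA\to\Lambda F_GA\to Z$. By Lemma~\ref{lem-free}, the hypothesis says that every $\phi^K$ inverts the composite. Every $\phi^K$ also inverts the first map, and hence the second, which is a map in $\CL$. So $\Lambda F_GA\simeq Z$ by Proposition~\ref{prop-reflection}.
\end{proof}

\section{The equivalence}\label{sec-equivalence}

In this section we apply the criterion to the generators of $\Spgl$ and deduce the theorem.

\begin{proposition}\label{prop-generators}
For every group $G$ and every $Z\in\CL$, evaluation at the class $e_G\in\pi_0^G((\res B^G)_G)$ is a bijection
\[
\pi_0\Map_\CL(\res B^G,Z)\xrightarrow{\ \cong\ }\pi_0^G(Z_G).
\]
\end{proposition}

\begin{proof}
Abbreviate $A=A^G$ and $B=B^G$, and recall that $\res B=\gamma Q\underline B$. Since $A$ is cofibrant, the quotient map $q\colon A\to B_G$ lifts through the counit to a map $\tilde q\colon A\to(Q\underline B)_G$ in $\CM_G^c$. Under the equivalence $\gamma A\simeq\Sph$ of (E3), the map $\gamma\tilde q$ represents $e_G$. So it suffices to verify the hypothesis of Corollary~\ref{cor-criterion} for $\gamma\tilde q$.

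Fix a group $K$. As $\gamma$ is a natural transformation, the cocone of $\gamma\tilde q$ at $K$ is the image under $\gamma_K$ of the cocone of $\tilde q$ at $K$. The counit $\epsilon\colon Q\underline B\to\underline B$ is a map in $\laxlim\CM_\bullet$. So composing the cocone of $\tilde q$ with the $\upi$-isomorphism $\epsilon_K$ gives the cocone of $q$ at $K$. The structure maps of $\underline B$ are identities, so this last cocone is the point-set cocone $\alpha^*q\colon\alpha^*A\to B_K$. In other words, it is $\Sigma^\infty_+$ of the cocone of orthogonal $K$-spaces
\[
\alpha^*\bL(V,-)\longrightarrow\bL(V,-)/G,\qquad\alpha\in\Glo(K,G).
\]
By~\eqref{eq-phi}, its image under $\Phi^K$ is the colimit over $n$ of the suspension spectra of the cocones
\[
\bL(V,W_n)^\alpha\longrightarrow(\bL(V,W_n)/G)^K,\qquad\alpha\in\Glo(K,G).
\]
Here $K\times G$ acts on the Stiefel manifold $\bL(V,W_n)$ by $(k,g)\cdot\varphi=k\varphi g^{-1}$. The $G$-action is free because $V$ is faithful. So each of these cocones is a colimit cocone by Lemma~\ref{lem-quotient}. Since $\Sigma^\infty_+$ and $\colim_n$ preserve colimits, the hypothesis holds.
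\end{proof}

\begin{theorem}\label{thm-main}
The functor $\res\colon\Spgl\to\laxlimdag_{G\in\Glo^{\op}}\Sp_G$ is an equivalence of symmetric monoidal $\infty$-categories.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-res} the functor is symmetric monoidal and preserves colimits. So it suffices to show that the underlying functor is an equivalence.

For $Y\in\Spgl$ consider the maps
\[
\pi_0\Map_{\Spgl}(B^G,Y)\xrightarrow{\ \res\ }\pi_0\Map_\CL(\res B^G,\res Y)\longrightarrow\pi_0^G(Y),
\]
where the second is evaluation at $e_G$. The composite is bijective by (G), and the second map is bijective by Proposition~\ref{prop-generators}. Hence the first map is bijective. Applying this to all shifts of $Y$, we find that
\[
\map_{\Spgl}(X,Y)\longrightarrow\map_\CL(\res X,\res Y)
\]
is an equivalence for $X=B^G$. The objects $X$ for which it is an equivalence are closed under shifts and colimits, and the $B^G$ generate $\Spgl$. So $\res$ is fully faithful.

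As $\Spgl$ is presentable, $\res$ has a right adjoint, and it remains to see that this exact functor detects zero objects. Suppose that it annihilates $Z\in\CL$. Then $\pi_*^H(Z_H)=0$ for every group $H$ by Proposition~\ref{prop-generators}. Therefore $\pi_*^H(Z_G)\cong\pi_*^H(Z_H)=0$ for all $H\leq G$, and so $Z\simeq0$.
\end{proof}

\appendix

\section{Uniqueness of the diagram of equivariant spectra}

In this appendix we check that our diagram $\Sp_\bullet$ agrees with that of~\cite{LNP} as a functor on $\Glo^{\op}$, and not only on objects and morphisms. A parametrized universal property of this diagram is proved in~\cite{BL}. We only need the following weaker statement, for which there is a short argument.

Let $\Ar_{\mathrm{inj}}(\Glo)$ be the full subcategory of the arrow category spanned by the injective homomorphisms. In~\cite[Section 6]{LNP}, the diagram of equivariant spaces is defined as $\Spc_\bullet=\Fun((\Orb_{/\bullet})^{\op},\Spc)$ with the cartesian monoidal structure. Here $\Orb_{/\bullet}$ is the functor which classifies the target projection $\Ar_{\mathrm{inj}}(\Glo)\to\Glo$.

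\begin{proposition}
There is a natural transformation $\Spc_\bullet\to\Sp_\bullet$ of functors $\Glo^{\op}\to\Cat_\infty^\otimes$ whose components are the suspension spectrum functors $\Sigma^\infty_+$.
\end{proposition}

\begin{proof}
Cofibrant $G$-spaces are closed under finite products and restrictions~\cite[Appendix B]{Sch}. So Construction~\ref{con-borel} applies to them. It gives a diagram $\CT_\bullet$, where $\CT_G$ is the $\infty$-category of $G$-spaces with the cartesian structure, together with transformations $\CT_\bullet\to\CM^c_\bullet\to\Sp_\bullet$ induced by $\Sigma^\infty_+$. Since cartesian monoidal structures are unique, it remains to identify $\CT_\bullet$ with $\Spc_\bullet$ as functors to $\Cat_\infty$.

Each $\alpha^*\colon\CT_G\to\CT_K$ has a left adjoint $\alpha_!$, and $\alpha_!(K/J)\simeq G/\alpha(J)$. So the cartesian fibration $\CE\to\Glo$ classified by $\CT_\bullet$ is also cocartesian, and the orbits span a cocartesian subfibration $\CO\subseteq\CE$. By Elmendorf's theorem $\CT_\bullet\simeq\Fun(\CO_\bullet^{\op},\Spc)$. We are left to show that $\CO\simeq\Ar_{\mathrm{inj}}(\Glo)$ over $\Glo$.

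The fibrewise terminal objects define a section of $\CE\to\Glo$. Since $\Ar(\Glo)$ is the free cocartesian fibration on the identity of $\Glo$~\cite[Theorem 4.5]{GHN}, this section extends to a map of cocartesian fibrations
\[
\Psi\colon\Ar(\Glo)\to\CE,\qquad\alpha\mapsto\alpha_!(\ast).
\]
It sends the inclusion $i\colon H\to G$ to $G/H$, so $\Ar_{\mathrm{inj}}(\Glo)\to\CO$ is essentially surjective. For full faithfulness, consider $\Map(j,i)\to\Map(\Psi j,\Psi i)$ for $j\colon K\to K'$. The edge $\mathrm{id}_K\to j$ and its image under $\Psi$ are cocartesian. Hence this map is the base change along $\Glo(K',G)\to\Glo(K,G)$ of the corresponding map for $\mathrm{id}_K$. The latter is the map $\Glo(K,H)\to\colim_\alpha(G/H)^\alpha$, which is an equivalence by Corollary~\ref{cor-coset}.
\end{proof}

The functor $\Sigma^\infty_+\colon\Spc_G\to\Sp_G$ is initial among symmetric monoidal left adjoints into pointed presentably symmetric monoidal $\infty$-categories in which the representation spheres become invertible~\cite[Corollary C.7]{GM}. So a diagram of symmetric monoidal left adjoints receiving a transformation as in the proposition is unique up to equivalence. The diagram of~\cite[Section 10]{LNP} also receives such a transformation, and hence it is equivalent to ours.

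\end{document}
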